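# Streaming Implies Distributed Tracking

Claude

*Autonomous unpublished manuscript*

**Abstract.** In distributed tracking, $k$ sites receive streams of items, and a coordinator must approximate a function of their union at all times. Efficient protocols have so far been designed one problem at a time. We prove general reductions. Every monotone function with a $\mathrm{poly}(1/\varepsilon,\log N)$-space streaming algorithm can be tracked with $\mathrm{poly}(k,1/\varepsilon,\log N)$ communication, even against an adversary who sees the protocol's entire state. If the algorithm is a linear sketch, the communication is linear in $k$, which is optimal. In contrast, a cheap one-shot protocol alone does not suffice: we give an exponential separation for a monotone function.

## 1. Introduction

### The model

We use the model of Huang, Yi and Zhang [HYZ12]. At most $N$ items from $[n]$ arrive one at a time, each at one of $k$ sites. Let $X_t\in\mathbb N^n$ be the frequency vector of the first $t$ items. Each site has a two-way channel to a coordinator. Communication is instantaneous, and a broadcast costs $k$ messages. Public coins are free.

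Let $f:\mathbb N^n\to\{0\}\cup[1,M]$, where $M\ge2$. It is *monotone* if $x\le y$ coordinatewise implies $f(x)\le f(y)$. An estimate has *accuracy* $\varepsilon\in(0,1)$ if it is within a factor $e^{\pm\varepsilon}$ of the true value. A protocol *tracks* $f$ if, with probability at least $0.9$, the coordinator's estimate of $f(X_t)$ has accuracy $\varepsilon$ at all times simultaneously.

We compare tracking with four ways of estimating $f$ once. Each must succeed with probability $2/3$ on every input of at most $N$ items.

- A *streaming algorithm* reads the items in one pass, in arbitrary order.
- In a *one-shot protocol*, the sites hold fixed vectors and the coordinator estimates $f$ of their sum.
- In a *one-way protocol*, Alice holds $x$ and sends one message to Bob, who holds $y$ and estimates $f(x+y)$.
- An *$S$-bit linear sketch* is a random homomorphism $A:\mathbb Z^n\to G$, with $G$ abelian and $|G|\le2^S$, and a decoder that estimates $f(x)$ from $A$ and $Ax$. This includes integer matrices with bounded entries, by reduction modulo a large integer.

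### Previous work

Cormode, Muthukrishnan and Yi [CMY08] began the theory of this model. The standard target is communication $\mathrm{poly}(k,1/\varepsilon,\log N)$; see the survey [Cor13].

For $k\le1/\varepsilon^2$, Huang, Yi and Zhang obtained $\tilde\Theta(\sqrt k/\varepsilon)$ for counts, frequencies and ranks. They observed that tracking frequencies and ranks is only logarithmically harder than computing them once. Woodruff and Zhang [WZ12] found a similar phenomenon for the moments $F_p$. They also made the cost of tracking $F_2$ linear in $k$, which was the main open problem of [CMY08].

The tight bound $\tilde\Theta(k+k^{p-1}/\varepsilon^2)$ for tracking $F_p$ is now known for $p\ge2$ [HXZW25] and for $1<p<2$ [WXZ26]. Protocols robust to adaptive inputs are known for counts, moments and several related problems [XZH23, CSS25, LSW+26, WXZ26].

These results use the structure of the particular function. Geometric monitoring [SSK06] applies to general functions, but gives no general worst-case bound below the trivial one. The bound of [FO15] for general functions is for one site. I know of no earlier general reduction from tracking to streaming or sketching.

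### Results

**Theorem A (streaming implies tracking).** Let $f$ be monotone, $c\ge0$ a constant, and $s\ge\log(NM)$. Suppose that

1. for every $\gamma\in(0,1)$, $f$ has a one-way protocol with accuracy $\gamma$ and $s\gamma^{-c}$ bits, and
2. $f$ has a $k$-site one-shot protocol with accuracy $\varepsilon/100$ and $R\ge1$ bits.

Then $f$ can be tracked with $R\cdot(ks/\varepsilon)^{O_c(1)}$ bits. This holds even if the items are chosen by an adversary who sees all states, messages and past coin tosses.

A streaming algorithm gives both protocols, by passing its memory from player to player. Hence **streaming space $s\gamma^{-c}$ at every accuracy $\gamma$ implies tracking with $(ks/\varepsilon)^{O_c(1)}$ bits.** The algorithm need not be linear or mergeable.

**Theorem B (optimal dependence on $k$).** If a monotone $f$ has an $S$-bit linear sketch with accuracy $\varepsilon/6$, then $f$ can be tracked with
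$$O\big(k\cdot S^4\,\varepsilon^{-1}\log M\,\log^9N\big)$$
bits. This holds against an adversary who sees the coordinator's outputs. Apart from the sketches' random seeds, each site stores $S^2\varepsilon^{-1}\log M\cdot\mathrm{polylog}\,N$ bits between arrivals.

Already counting needs $\Omega(k)$ messages [HYZ12]. Theorem B gives cost $k\cdot\mathrm{poly}(1/\varepsilon,\log(nN))$ for, among others, the cascaded norms $\ell_p(\ell_q)$ with $1\le p,q\le2$, using the sketches of [AKO11]. It does the same for every symmetric norm with polylogarithmic maximum modulus of concentration, using [BBCKY17].

The method also applies to problems that are neither monotone nor numerical. Throughout, put $\lambda=\lfloor\log_2N\rfloor+1$.

**Theorem C (arbitrary sketches).** Let $\sigma=\lceil\lambda/\varepsilon\rceil$. Suppose a $C$-bit linear sketch, with $C\ge\lambda$, solves some problem with failure probability at most $1/(100N)$ on every nonnegative vector of $\ell_1$-norm at most $(\sigma+\lambda)N$. There is a protocol using $O(kC^3\varepsilon^{-2}\log^4N)$ expected bits with the following guarantee. For every fixed stream and time $t$, with probability $0.9$ the coordinator holds a correct answer for some $x$ satisfying
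$$X_t\le x/\sigma\le(1+\varepsilon)X_t .$$

Finally, the first hypothesis of Theorem A cannot be dropped.

**Theorem D (separation).** There is a monotone Boolean function with a one-shot protocol of $O(k\log^2N)$ bits whose tracking requires $\Omega(N)$ messages, already for $k=2$.

Monotonicity cannot be dropped from Theorems A and B either. The parity of the count has a one-bit sketch, but tracking it needs a message for every item.

These are results about communication, and the local computation need not be efficient. In Theorem A the sites' memory is unrestricted and the polynomial has large degree. The theorems do not improve the specialized bounds for counts or $F_p$.

## 2. Preliminaries

We assume $N$ exceeds a sufficiently large constant. Redefine $f(x)=M$ whenever $\|x\|_1>N$. This preserves monotonicity and does not change the tracking problem. Protocols handle the redefined function by also sending item counts, capped at $N+1$.

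Entropy $\mathsf H$ and mutual information $I$ are in bits. Write $\mathrm{TV}$ for total variation distance, and put $\mathsf D(P,P')=\sum_x(\sqrt{P(x)}-\sqrt{P'(x)})^2$. Neither increases when the same random map is applied to both arguments. We use the following standard inequality (cf. [BJKS04]).

**Fact 1.** If $b$ is a uniform bit and $Z$ has law $P_b$ given $b$, then
$$\mathrm{TV}(P_0,P_1)^2\le\mathsf D(P_0,P_1)\le4I(Z;b).$$

*Proof.* The first inequality is Cauchy–Schwarz. For the second, let $\bar P=(P_0+P_1)/2$. Relative entropy dominates $\mathsf D$, so
$$I(Z;b)\ge\tfrac12\mathsf D(P_0,\bar P)+\tfrac12\mathsf D(P_1,\bar P)\ge\tfrac14\mathsf D(P_0,P_1).\qquad\square$$

If $Y$ is a random element of an abelian group, $u$ is a fixed element, and $b$ is an independent uniform bit, then
$$I(Y+bu;\,b)=\mathsf H(Y+bu)-\mathsf H(Y).\tag{1}$$

## 3. Proof of Theorem A

Each site will guess an upper bound on its incoming data, and the one-shot protocol will test the sum of the guesses. If $f$ is small on that sum, the sites stay silent until a guess expires. The main task is to choose guesses that rarely expire and are rarely rejected. We will show that many rejections imply that repeating the recent data several times would cross the current threshold. A short one-way protocol prevents this from happening often before the threshold is really crossed.

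### 3.1 Thresholds and a comparison of random vectors

For a threshold $\tau$, let $h(x)$ be $\varepsilon^{-1}\ln(f(x)/\tau)$ clipped to $[0,1]$, with $h=0$ where $f=0$. We construct a *monitor* that raises an alarm at most once and has two properties:

- If it has raised the alarm, then $h(X_t)>0$.
- If it has not, then $h(X_t)<1$.

Run monitors for $\tau_i=e^{i\varepsilon}$, where $-1\le i\le\lceil\varepsilon^{-1}\ln M\rceil$. If none has raised its alarm, then $f(X_t)=0$. Otherwise the largest alarmed index $i$ satisfies $\tau_i<f(X_t)<\tau_{i+2}$, and the coordinator outputs $\tau_{i+1}$. It therefore suffices to construct one monitor.

Amplify the one-way protocol by taking medians. For each $\gamma$ we obtain public coins $r$, a message $m_r(x)$ of $C(\gamma)$ bits, and a decoder $g_r$ with values in $[0,1]$, such that
$$\mathbb E_r\,|g_r(m_r(x),y)-h(x+y)|\le\gamma\qquad\text{for all }x,y\in\mathbb N^n.\tag{2}$$
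Here $C(\gamma)=O_c\big(s(\varepsilon\gamma)^{-c}\log(2/\gamma)\big)$. This protocol is never executed. It is used only in the analysis and to define the sites' local rules.

For finitely supported random vectors $U,V\in\mathbb N^n$, or their laws, define
$$\Delta(U,V)=\sup_{z\in\mathbb N^n}\big[\mathbb E\,h(z+U)-\mathbb E\,h(z+V)\big].$$
A small value means that $V$ is nearly an upper bound for $U$ in every context $z$. The following properties are immediate.

- $\Delta$ satisfies the triangle inequality and is convex in each of the two laws.
- Decreasing $U$ or increasing $V$ does not increase $\Delta(U,V)$.
- Adding the same independent nonnegative vector to both arguments does not increase $\Delta$.

Consequently, for sums of independent vectors,
$$\Delta\Big(\sum_iU_i,\sum_iV_i\Big)\le\sum_i\Delta(U_i,V_i).\tag{3}$$
Also, (2) gives
$$\Delta(U,V)\le2\gamma+\mathbb E_r\,\mathrm{TV}\big(m_r(U),m_r(V)\big).\tag{4}$$

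### 3.2 Most vectors in a long list are redundant

Let $L(\eta)=\lceil16\,C(\eta/4)/\eta^2\rceil$. Write $D^{*L}$ for the law of the sum of $L$ independent samples from $D$. The next lemma is a form of the Augmented Index argument [MNSW98].

**Lemma 2.** Let $L=L(\eta)$.

(a) For every finitely supported distribution $D$, we have $\mathbb E_{a\sim D}\,\Delta(a,D^{*L})\le\eta$.

(b) For all vectors $c_1,\dots,c_L\in\mathbb N^n$ and every integer $\mu\ge1$, some $j$ satisfies
$$h(c_1+\dots+c_{j-1}+\mu c_j)\le h(c_1+\dots+c_L)+\mu\eta.$$

*Proof.* Fix $c_1,\dots,c_L$. Take independent uniform bits $\xi_l$, and put $B_j=\sum_{l<j}c_l+\sum_{l>j}\xi_lc_l$. We first show that
$$\frac1L\sum_j\Delta(B_j+c_j,B_j)\le\eta.\tag{5}$$

Use (2) with $\gamma=\eta/4$, and let
$$I_j=I\Big(m_r\big(\textstyle\sum_l\xi_lc_l\big);\,\xi_j\ \Big|\ \xi_{<j},r\Big).$$
By the chain rule, $\sum_jI_j\le C(\gamma)$. Given $\xi_{<j}$, the vector $B_j$ equals $\sum_{l\ne j}\xi_lc_l$ plus a fixed nonnegative vector. Remove that fixed vector from both arguments of $\Delta$, apply (4) and Fact 1, and average over $\xi_{<j}$. This gives
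$$\Delta(B_j+c_j,B_j)\le2\gamma+2\sqrt{I_j}.$$
The average over $j$ is at most $2\gamma+2\sqrt{C(\gamma)/L}\le\eta$, which proves (5).

For (a), monotonicity gives $\Delta(c_j,\sum_{l\ne j}c_l)\le\Delta(B_j+c_j,B_j)$. Draw the $c_l$ independently from $D$ and average (5). By symmetry and convexity, $\mathbb E_a\Delta(a,D^{*(L-1)})\le\eta$. Adding one more sample to the second argument cannot increase this.

For (b), choose $j$ with $\Delta(B_j+c_j,B_j)\le\eta$. Translation and the triangle inequality give $\Delta(B_j+\mu c_j,B_j)\le\mu\eta$. Now take $z=0$ and use $\sum_{l<j}c_l\le B_j\le\sum_lc_l$. $\square$

### 3.3 How a site guesses

Consider one site holding a growing vector $v$ with $\|v\|_1\le N$. It maintains a distribution $D$, called its *guess*. At arbitrary moments it is told that its guess is *rejected*. Rejections divide time into *phases*.

**Lemma 3.** Let $\eta\in(0,1)$, $C=C(\eta/4)$ and $W=\lceil32C/\eta^2\rceil$. There is a deterministic rule for maintaining $D$ through $W$ phases such that:

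1. At all times, $\Delta(v,D)\le\eta$.
2. The guess changes $O(C/\eta^3)$ times per phase.
3. If $\bar D$ is the average of the $W$ rejected guesses, and $V$ is the site's vector at the last rejection, then $\Delta(\bar D,V)\le\eta$.

*Proof.* Use (2) with $\gamma=\eta/4$. In phase $b$, the site has a distribution $\pi_{b,r}$ on the $2^C$ messages for each $r$, specified below. It defines a *price* for vectors:
$$p_b(a)=\mathbb E_r\,\mathbb E_{m\sim\pi_{b,r}}\,g_r(m,a)\in[0,1].$$
The site also keeps a reference vector $u$. To *recompute* $D$ means to choose a distribution on the finite set
$$\mathcal A=\{a\in\mathbb N^n:\ a\ge v,\ \|a\|_1\le N,\ p_b(a)\le p_b(u)+\gamma\}$$
that maximizes $\Psi(D)=\mathbb E_r\,\mathsf H_{a\sim D}(m_r(a))$. Note that $0\le\Psi\le C$. The rules are:

- **(i)** At the start of the phase, and whenever $p_b(v)>p_b(u)+\gamma$, set $u=v$ and recompute.
- **(ii)** Otherwise, whenever $\Delta(v,D)>\eta$, recompute.

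At every recomputation $v\in\mathcal A$, so $\mathcal A$ is nonempty. The new guess is supported on vectors above $v$. This proves property 1.

*Property 2.* Rule (i) applies at most $1+1/\gamma$ times per phase. Between its applications, $\mathcal A$ only shrinks. Suppose rule (ii) replaces $D$ by $D'$. Then $\Delta(D',D)\ge\Delta(v,D)>\eta$, so (4) gives
$$\mathbb E_r\,\mathrm{TV}(m_r(D'),m_r(D))>\eta/2.$$
The mixture $(D+D')/2$ was feasible when $D$ was chosen. By optimality of $D$, Fact 1 and Jensen's inequality,
$$\Psi(D)\ge\Psi\Big(\frac{D+D'}2\Big)\ge\frac{\Psi(D)+\Psi(D')}2+\frac{\eta^2}{16}.$$
Thus $\Psi$ drops by at least $\eta^2/8$. Rule (ii) therefore applies at most $8C/\eta^2$ times between applications of rule (i).

*Property 3.* Let $D_b$ and $u_b$ be the guess and reference vector at the end of phase $b$. Define
$$G_b(r,m)=\mathbb E_{a\sim D_b}\,g_r(m,a)-g_r(m,u_b)\in[-1,1],$$
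and take
$$\pi_{b,r}(m)\propto\exp\Big(\sqrt{2C/W}\sum_{b'<b}G_{b'}(r,m)\Big).$$
The regret bound for exponential weights [FS97, CL06] holds for arbitrary gains in $[-1,1]$. It says that for every $r$ and $m$,
$$\sum_{b\le W}G_b(r,m)\le\sum_{b\le W}\mathbb E_{m'\sim\pi_{b,r}}G_b(r,m')+\sqrt{2CW}.$$

Fix $z$, put $m=m_r(z)$, and average over $r$. The $b$-th term on the right becomes $\mathbb E_{a\sim D_b}p_b(a)-p_b(u_b)$, which is at most $\gamma$. By (2) and $u_b\le V$, the $b$-th term on the left is at least $\mathbb E_{a\sim D_b}h(z+a)-h(z+V)-2\gamma$. Dividing by $W$ gives
$$\Delta(\bar D,V)\le3\gamma+\sqrt{2C/W}\le\eta.\qquad\square$$

### 3.4 The monitor

Set
$$L=L\Big(\frac1{10k}\Big),\qquad\eta=\frac1{10kL},\qquad E=L\Big(\frac1{10L}\Big),$$
and take $W$ from Lemma 3 for this $\eta$.

The monitor runs in *epochs*. Let $X$ be the global vector at the start of the current epoch. Each site $i$ starts a new copy of Lemma 3 on the vector $v_i$ of items it receives during the epoch. Call its guess $D_i$.

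At the start of each phase, and whenever a site announces that its guess has changed, the parties run a *test*. The test estimates, to within $0.1$, the quantity
$$\Phi=\mathbb E\,h(X+a_1+\dots+a_k),\qquad a_i\sim D_i\text{ independent}.$$
To do so, each site adds a fresh sample $a_i$ to its share of $X$, and the parties run the one-shot protocol, amplified to success probability $0.99$. This gives an estimate of $\Phi$ in $[0,1]$ with bias at most $0.02$. Averaging $O(\log(1/\delta))$ repetitions gives the required accuracy with probability $1-\delta$.

If the estimate exceeds $1/2$, the coordinator rejects all $k$ guesses. After $W$ such rejections the epoch ends and the next begins immediately. After $E$ epochs the coordinator raises the alarm.

Assume for now that all tests are accurate.

**The alarm is not late.** If the alarm has not been raised, the current guesses passed the last test, so $\Phi\le0.6$. By (3) and property 1,
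$$h(X_t)\le\Phi+k\eta\le0.7.$$

**The alarm is not early.** Consider a completed epoch in which site $i$ received $V_i$, and let $V=\sum_iV_i$. Let $D_{i,b}$ be the guess of site $i$ rejected in phase $b$, and let $\bar D_i$ be the average of these guesses over $b$. Take independent $U_i\sim\bar D_i^{*L}$. For each phase $b$, (3) gives
$$0.4<\mathbb E\,h\Big(X+\sum_iU_i\Big)+\sum_i\mathbb E_{a\sim D_{i,b}}\,\Delta(a,U_i).$$
Average over $b$. By Lemma 2(a), the last sum becomes at most $0.1$. By property 3 and (3),
$$\mathbb E\,h\Big(X+\sum_iU_i\Big)\le h(X+LV)+kL\eta=h(X+LV)+0.1.$$
Thus every completed epoch satisfies $h(X+LV)>0.2$.

Apply Lemma 2(b) to the increments of the $E$ epochs, with $\mu=L$ and error parameter $1/(10L)$. It shows that $h(X_t)>0.2-0.1>0$ at the time of the alarm.

**Cost and robustness.** On every input the monitor runs at most
$$O\big(EWk\,C(\eta/4)/\eta^3\big)=(ks/\varepsilon)^{O_c(1)}$$
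tests. Each costs $O((R+k\log N)\log(1/\delta))$ bits. Choose $\delta$ to allow a union bound over all tests of all $O(\varepsilon^{-1}\log M)$ monitors.

Outside the tests, the protocol is deterministic. Each test uses fresh coins, and no item arrives during it. So each test fails with probability at most $\delta$ conditional on the entire past, whatever the adversary has seen. This proves Theorem A. $\blacksquare$

## 4. Maintaining an arbitrary linear sketch

A decoder gives no guarantee when its sketch is even slightly wrong. We therefore add random extra copies of the data already received. This makes the *distribution* of the sketch insensitive to sampling errors.

The protocol uses dyadic blocks and unbiased sampling, as in [HYZ12]. Its sampling probabilities are online importance scores, in the spirit of online row sampling [CMP16] and Cayley graph sparsification [KPS24, BKLM25].

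### 4.1 Blocks and noise

Each site numbers its items $1,2,\dots$. A *block* is a dyadic interval of one site's items, and it is *completed* when its last item arrives. Number the blocks of all sites in order of completion, breaking ties by size. There are at most $2N$ completed blocks, and each item lies in at most $\lambda$ of them.

The maximal completed blocks are *active*. They partition the items received, and there are at most $k\lambda$ of them.

Let $v_j$ be the frequency vector of block $j$, and let $V_t$ be that of all items received by time $t$. Each block gets an independent uniform bit $\xi_j$. Put
$$P_j=\sum_{l\le j}\xi_lv_l,\qquad P_0=0.$$
If block $j$ is completed by time $t$, then $0\le P_j\le\lambda V_t$. The law of $P_j$ depends only on the stream.

**Lemma 4.** Fix a homomorphism $A:\mathbb Z^n\to G$ with $|G|\le2^C$ and $C\ge\lambda$. Fix an integer $\sigma\ge1$ and $\eta\in(0,1)$. There is a protocol with expected communication $O(kC^3\lambda^2\sigma^2/\eta^2)$ in which the coordinator maintains an element $Z_t\in G$ with the following property. For every fixed stream, time $t$, and set $B\subseteq G$,
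$$\Pr[Z_t\in B]\le\eta+\max_j\Pr[A(\sigma V_t+P_j)\in B].$$
The maximum is over $j=0$ and the blocks completed by time $t$.

### 4.2 The protocol

Write $s_j=Av_j$ and $Y_j=AP_j$. A *character* is a homomorphism $\chi:G\to\mathbb R/\mathbb Z$. We identify its values with their representatives in $(-\frac12,\frac12]$.

All parties know a *list* of weighted group elements $(s,w)$, initially empty. It defines
$$Q(\chi)=\sum_{(s,w)\text{ in the list}}w\,\chi(s)^2.$$
Let $\beta$ be the least power of two that is at least $160k\lambda C\sigma^2/\eta^2$.

When block $j$ is completed, its site computes
$$\ell_j=\max_\chi\frac{\chi(s_j)^2}{Q(\chi)},$$
with $0/0=0$ and $x/0=\infty$ for $x>0$. Let $q_j$ be the least element of $\{2^{-\lambda},\dots,\frac12,1\}$ that is at least $\min(1,\ell_j/16)$. Let $p_j=\min(1,\beta q_j)$, so that $1/p_j$ is an integer. The site makes two independent random decisions.

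- With probability $p_j$, block $j$ is **sampled**. Each site keeps the coordinator informed of the sum of $(1/p_l)s_l$ over its blocks $l$ that are both sampled and active.
- With probability $q_j$, block $j$ is **listed**. The pair $(s_j,1/q_j)$ is broadcast and added to the list. Every site then sends its share of $Y_j$, which it maintains as a running sum.

Let $J$ be the last block listed by time $t$, or $0$ if there is none. The coordinator holds
$$Z_t=\sigma\sum_{j\text{ sampled and active}}\frac1{p_j}s_j+Y_J.$$

### 4.3 Communication

We claim that for each weight $w<2^\lambda$, at most $3C$ blocks are ever listed with weight $w$.

Such a block has $q_j>2^{-\lambda}$, and hence $q_j<\ell_j/8$. So just before it is listed, some character satisfies $\chi(s_j)\ne0$ and $w\chi(s_j)^2\ge8Q(\chi)$. Let $u_1,\dots,u_m$ be the elements listed with weight $w$, in order. We obtain characters $\chi_i$ with
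$$\theta_i:=|\chi_i(u_i)|>0,\qquad\theta_i^2\ge8\sum_{l<i}\chi_i(u_l)^2.$$

Put $T_i=\sum_{l\le i}b_lu_l$, for independent uniform bits $b_l$. The real random variable $\sum_{l<i}b_l\chi_i(u_l)$ has variance at most $\theta_i^2/32$. By Chebyshev's inequality, it is at distance less than $\theta_i/2$ from its mean with probability at least $7/8$.

Changing $b_i$ shifts $\chi_i(T_i)$ by circular distance $\theta_i$. So $b_i$ can be predicted from $T_i$ with error probability at most $1/8$. By Fano's inequality and (1),
$$\mathsf H(T_i)-\mathsf H(T_{i-1})>1/3.$$
Since $\mathsf H(T_m)\le C$, we get $m\le3C$, as claimed.

The expected number of blocks listed with weight $2^\lambda$ is at most $2N2^{-\lambda}\le2$. Therefore
$$\mathbb E\sum_jq_j=\mathbb E[\text{length of the list}]\le3C\lambda+2.$$
The expected number of sampled blocks is at most $\beta$ times this quantity. A sampled block causes at most two messages, one when it becomes active and one when it ceases to be active. A listed block causes $O(k)$ messages. Each message has $O(C)$ bits. The expected total is $O((\beta+k)C^2\lambda)$ bits, as required.

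### 4.4 Accuracy

Fix $t$, and let $Q$ refer to the list at time $t$. We have $Z_t=\sigma AV_t+Y_J+\Gamma$, where
$$\Gamma=\sigma\sum_{j\text{ active}}\Big(\frac{\mathbf 1[j\text{ sampled}]}{p_j}-1\Big)s_j.$$

Condition on all listing decisions. This fixes $J$, $Q$ and all the $p_j$, and leaves the sampling decisions independent.

If $p_j<1$, then $\ell_j\le16q_j=16p_j/\beta$. Since the list only grows, every character then satisfies $\chi(s_j)^2/p_j\le16Q(\chi)/\beta$. Modulo $1$, the value $\chi(\Gamma)$ equals
$$\sigma\sum_{j\text{ active}}\Big(\frac{\mathbf 1[j\text{ sampled}]}{p_j}-1\Big)\chi(s_j).$$
This is a real sum of independent mean-zero terms, and terms with $p_j=1$ vanish. Reduction to $(-\frac12,\frac12]$ cannot increase its absolute value. Hence
$$\mathbb E[\chi(\Gamma)^2\mid\text{listing}]\le\frac{16k\lambda\sigma^2}\beta\,Q(\chi).\tag{6}$$

To turn (6) into a bound on statistical distance, define $d_j(s)=\mathsf D(Y_j,Y_j+s)$. Apply Parseval's identity to the *square root* of the probability mass function of $Y_j$. This gives coefficients $a_j(\chi)\ge0$ such that
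$$d_j(s)=\sum_\chi a_j(\chi)\cdot4\sin^2(\pi\chi(s))\qquad\text{for all }s\in G.$$
For $|x|\le\frac12$ we have $16x^2\le4\sin^2(\pi x)\le40x^2$. Use the upper bound for $\Gamma$, then (6), and then the lower bound for the listed elements:
$$\mathbb E[d_J(\Gamma)\mid\text{listing}]\le\frac{40k\lambda\sigma^2}\beta\sum_{j\text{ listed}}\frac{d_J(s_j)}{q_j}.$$

For $j\le J$, the variable $Y_J$ is $Y_{j-1}$ plus independent noise. Thus $d_J(s_j)\le d_{j-1}(s_j)$. The latter quantity depends only on $A$ and the stream. Also, $\mathbb E[\mathbf 1[j\text{ listed}]/q_j]=1$, because $q_j$ is determined by earlier listing decisions. Finally, Fact 1 and (1) give
$$\sum_jd_{j-1}(s_j)\le4\sum_j\big(\mathsf H(Y_j)-\mathsf H(Y_{j-1})\big)\le4C.$$
Together these bounds imply
$$\mathbb E\,d_J(\Gamma)\le160k\lambda\sigma^2C/\beta\le\eta^2.$$

The bits $\xi_j$ influence no listing or sampling decision. Given those decisions, Fact 1 shows that $Z_t$ is within total variation distance $\sqrt{d_J(\Gamma)}$ of $A(\sigma V_t+P_J)$. Averaging, with Jensen's inequality, proves Lemma 4. $\square$

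### 4.5 Proof of Theorem C

Draw $A$ and run Lemma 4 with $\eta=1/20$. Let $B_A$ be the set of group elements whose decoding is correct for no $x$ with $\sigma X_t\le x\le(\sigma+\lambda)X_t$.

Each vector $\sigma X_t+P_j$ lies in this range and is independent of $A$. Bound the maximum in Lemma 4 by a sum and average over $A$:
$$\Pr[Z_t\in B_A]\le\frac1{20}+\frac{2N+1}{100N}<0.1.$$
Since $\lambda\le\varepsilon\sigma$, the theorem follows. $\blacksquare$

## 5. Proof of Theorem B

A general monotone function may jump when its input is slightly reweighted, so Theorem C does not suffice. We will add noise only to recent data and bound how often that noise matters.

Let $\alpha=\varepsilon/6$. Take the median of $O(\log N)$ copies of the sketch, and append a counter modulo $(\lambda+2)N$. This gives a sketch of $C=O(S\log N)$ bits, with $C\ge\lambda$. On every vector of norm at most $(\lambda+1)N$, it has accuracy $\alpha$ except with probability $N^{-5}$.

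**The protocol.** Time is divided into epochs. Let $X$ be the global vector at the start of an epoch, and let $V_t=X_t-X$.

1. Using a fresh sketch, the coordinator computes an estimate $F$ of $f(X)$. It outputs $F$ throughout the epoch.
2. Using another fresh sketch $A$, it collects $AX$.
3. The parties run $O(\log N)$ independent copies of Lemma 4 on the items of the epoch, all with this $A$, $\sigma=1$ and $\eta=1/10$.
4. After each arrival, let $U_t$ be the median over the copies of the decoding of $AX+Z_t$. If $U_t>e^{5\alpha}F$, a new epoch begins.

**Correctness.** Adaptivity is handled by sketch switching [BJWY20]. Fix the adversary's coins and condition on the history through step 1. The output is constant during the epoch. Its items therefore form a prefix of a fixed sequence, independent of $A$ and of the coins in step 3.

Call $A$ *good* if, for every $t$ and $j$ in this sequence, the decoder errs on $X_t+P_j$ with probability at most $1/10$ over the noise. By Markov's inequality and a union bound, $A$ is good with probability $1-O(N^{-3})$.

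For good $A$, Lemma 4 and monotonicity show that each copy's decoded value lies in
$$\big[e^{-\alpha}f(X_t),\ e^\alpha f(X+(\lambda+1)V_t)\big]\tag{7}$$
with probability at least $4/5$. There are at most $N+1$ epochs. By Chernoff and union bounds, with probability $1-O(N^{-2})$ every $U_t$ lies in (7) and every $F$ has accuracy $\alpha$. Assume this event. While an epoch remains open,
$$e^{-\alpha}F\le f(X)\le f(X_t)\le e^\alpha U_t\le e^{6\alpha}F.$$
So the output has accuracy $\varepsilon$.

**The number of epochs.** By (7), a completed epoch with increment $V$ satisfies
$$f(X+(\lambda+1)V)>e^{3\alpha}f(X).\tag{8}$$

Partition the range of $f$ into the classes $\{0\}$ and $[e^{i\alpha},e^{(i+1)\alpha})$ for $i\ge0$. There are $O(\varepsilon^{-1}\log M)$ classes. Consider $m$ consecutive completed epochs during which $f$ stays in one class. Let their boundary vectors be $x_0\le\dots\le x_m$, and put $c_j=x_j-x_{j-1}$. For independent uniform bits $b_l$, let $B_j=\sum_{l>j}b_lc_l$. By (8),
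$$f(x_{j-1}+B_j+(\lambda+1)c_j)>e^{2\alpha}f(x_m),\qquad f(x_{j-1}+B_j)\le f(x_m).$$

For the analysis, fix these vectors and draw a new sketch $A'$. Comparing its decoded value with $e^\alpha f(x_m)$ distinguishes the two inputs with high probability. Hence
$$\mathbb E_{A'}\,\mathrm{TV}\big(A'B_j,\ A'B_j+(\lambda+1)A'c_j\big)\ge\tfrac12.$$
By translation invariance and the triangle inequality,
$$\mathbb E_{A'}\,\mathrm{TV}\big(A'B_j,\ A'B_j+A'c_j\big)\ge\frac1{2(\lambda+1)}.$$
Fact 1 and (1) now give
$$\mathsf H(A'B_{j-1}\mid A')-\mathsf H(A'B_j\mid A')\ge\frac1{16(\lambda+1)^2}.$$
Summing over $j$ shows that $m\le16(\lambda+1)^2C$. The total number of epochs is therefore at most $E^*=O(\lambda^2C\varepsilon^{-1}\log M)$.

**Cost.** Each epoch costs $O(kC^3\lambda^3)$ bits in expectation, conditional on its past. So the first $E^*$ epochs cost
$$O(kC^4\lambda^5\varepsilon^{-1}\log M)=O(kS^4\varepsilon^{-1}\log M\log^9N)$$
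expected bits. Stopping the protocol at $100$ times this bound makes it a worst-case bound and adds at most $0.01$ to the failure probability.

A site maintains two sketches of its local vector for each of the $E^*$ possible epochs. For each copy of Lemma 4, it also stores the list and $O(\lambda)$ further group elements. By Section 4.3 and a Chernoff bound, all lists have length $O(C\lambda)$ with high probability, and we stop the protocol otherwise. This gives the stated memory bound. $\blacksquare$

## 6. Proof of Theorem D

Let $N=2m$. The items are $1,\dots,m$ and a dummy item $\bot$. Define $f(x)=1$ if $(x_1,\dots,x_m)$ is lexicographically greater than $(1,\dots,1)$, and $f(x)=0$ otherwise. This function is monotone.

**One-shot protocol.** A random linear form modulo a prime of size $\Theta(N^2)$ tests whether a given prefix of $x$ consists of ones. The test costs $O(k\log N)$ bits and errs with probability $O(N^{-2})$. Binary search finds the first coordinate different from $1$, if there is one. The sites then send their counts for that coordinate. The total cost is $O(k\log^2N)$ bits.

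**Tracking lower bound.** The input has $m$ rounds. In each round, site 1 receives an item and then site 2 receives an item. In round $j$, call the pairs $(j,\bot)$ and $(\bot,j)$ *legal*. Legal rounds keep $f=0$. After $j-1$ legal rounds, the pair $(j,j)$ makes $f=1$.

Fix $j-1$ legal rounds. With probability at least $0.8$ over its coins, the protocol is correct on both continuations $(j,\bot)$ and $(j,j)$. Fix such coins, and suppose that neither legal continuation causes a message in round $j$.

On the continuation $(j,j)$, site 1 then has the same view as on $(j,\bot)$, and site 2 has the same view as on $(\bot,j)$. So no party sends a first message. The coordinator gives the same output on $(j,j)$ as on $(j,\bot)$, a contradiction.

Thus, on a uniformly random legal input, each round contains a message with probability at least $0.4$. The expected number of messages is at least $0.4m=N/5$. The argument applies even if all parties know the global time. $\blacksquare$

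## 7. Open problems

Does every monotone function with a small streaming algorithm admit tracking with communication linear in $k$? Theorem B proves this for linear sketches, while Theorem A gives only a polynomial in general. It also remains open whether the sites in Theorem A can use small memory, and whether $S^4$ in Theorem B can be reduced to $S$.
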